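\documentclass[12pt]{article}

\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{adef}{Definition}

\numberwithin{equation}{section}

\newcommand{\paramcount}[1]{\textup{\textbf{p-\#}}\textsc{#1}}
\newcommand{\paramdec}[1]{\textup{\textbf{p-}}\textsc{#1}}
\newcommand{\Next}{\mathsf{Next}}
\newcommand{\Dist}{\mathsf{Dist}}
\newcommand{\First}{\mathsf{First}}
\newcommand{\Last}{\mathsf{Last}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cE}{\mathcal{E}}

\begin{document}

\title{There is no parameterised dichotomy for approximately counting induced subgraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the problem of counting the $k$-vertex induced subgraphs of a graph which have a fixed decidable property, parameterised by $k$. Exact counting is known to be either fixed-parameter tractable or \#W[1]-complete, whatever the property. We prove that approximate counting has no such dichotomy: unless the clique problem has a randomised fpt-algorithm, there is a property for which the problem admits no FPTRAS and yet is not W[1]-hard to approximate, even under randomised Turing reductions. Under a slightly stronger assumption we obtain arbitrarily many pairwise incomparable problems, and show that it is undecidable whether the induced subgraphs from a given finite list are easy to count approximately. All of these results come from one construction, in which the difficulty of the problem on graphs of a given size is controlled by the state of an arbitrary Turing machine. Its analysis rests on a structural result proved by dependent random choice.
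\end{abstract}

\section{Introduction}

This paper is concerned with the parameterised complexity of approximately counting the small induced subgraphs which have a given property. For a decidable graph property $\Phi$, the counting problem and its decision version are as follows.

\bigskip
\hangindent=1cm
\paramcount{Induced Subgraph With Property}$(\Phi)$ \ (\paramcount{ISWP}$(\Phi)$) \\
\textit{Input:} A graph $G$ and an integer $k$. \\
\textit{Parameter:} $k$. \\
\textit{Question:} How many $k$-vertex induced subgraphs of $G$ have property $\Phi$?

\bigskip
\hangindent=1cm
\paramdec{Induced Subgraph With Property}$(\Phi)$ \ (\paramdec{ISWP}$(\Phi)$) \\
\textit{Input:} A graph $G$ and an integer $k$. \\
\textit{Parameter:} $k$. \\
\textit{Question:} Does some $k$-vertex induced subgraph of $G$ have property $\Phi$?

\bigskip
The systematic study of this family was begun by Jerrum and Meeks \cite{connected,evenodd}, who asked two questions about each property: can the subgraphs be counted exactly in fpt time, and if not, is there an efficient approximation scheme (an FPTRAS)? For connectivity, and for having an even or an odd number of edges, they showed that exact counting is \#W[1]-complete but that an FPTRAS exists.

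The first question always has one of two answers. Curticapean, Dell and Marx \cite{cdm} proved that \paramcount{ISWP}$(\Phi)$ is either in FPT or \#W[1]-complete, according to whether a certain computable width parameter is bounded. To our knowledge, every property for which the second question has been settled either admits an FPTRAS or is W[1]-hard to approximate, so it is natural to look for a corresponding theorem about approximation.

We show that there is none. Our main result, Theorem \ref{main}, gives a decidable property $\Phi$ such that \paramcount{ISWP}$(\Phi)$ admits no FPTRAS and is not W[1]-hard to approximate. The only assumption is that \paramdec{Clique} has no randomised fpt-algorithm; this is necessary, as otherwise every problem in the family has an FPTRAS. Under a mild quantitative form of the assumption, we also show that no computable parameter of a finite list of graphs determines how hard its members are to count approximately (Theorem \ref{undecidable}), and that the family contains arbitrarily many pairwise incomparable approximation problems (Theorem \ref{antichain}). For all of our properties the decision problem is in FPT.

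Intermediate problems are usually obtained by Ladner's method \cite{ladner}, which makes a problem hard for some input sizes and easy for others. At first sight this cannot be done here. For each $k$ the property is just a finite list of graphs, which knows nothing about the size of $G$, and $G$ is unrestricted. One might try to make every input easy unless it encodes a long computation. However, local conditions on $G$ survive the deletion of vertices, and deleting vertices breaks the computation into unrelated pieces. Counting seems no more helpful: sampling copes with any fixed polynomial loss, so the encoding must survive the deletion of all but a polynomially small fraction of the vertices.

We construct an encoding which is this robust. In Section \ref{encoding} we associate a property with any Turing machine whose states are labelled \emph{open} or \emph{closed}, and show that approximate counting is hard at input sizes corresponding to times at which the machine is in an open state. The steps of the computation are named by \emph{pairs} of vertices, in such a way that the pigeonhole principle always supplies a name for the next step.

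In Section \ref{approx} we prove a converse. Our structural result says that any graph which obeys the local conditions, and contains sufficiently many copies of one fixed configuration, encodes a long computation, with no step missing, that ends in an open state. At sizes for which there is no such computation, the count is dominated by subgraphs which are easy to handle, and can be estimated by sampling. The three theorems are then obtained in Section \ref{intermediate} by choosing suitable machines.

The rest of this section fixes notation (Section \ref{notation}), recalls the relevant notions from parameterised complexity (Section \ref{param}), and describes earlier work (Section \ref{previous}).

\subsection{Notation and definitions}
\label{notation}

Graphs are finite and simple, $n$ denotes the number of vertices of the input graph $G$, and $[k]=\{1,\ldots,k\}$. A \emph{property} is a decidable class of graphs which is closed under isomorphism. We write $N_\Phi(G,k)$ for the number of $k$-element sets $S\subseteq V(G)$ such that $G[S]\in\Phi$. The model of \cite{connected,evenodd} counts ordered tuples and also permits properties of labelled graphs; our properties belong to that model, and ordering merely multiplies the count by $k!$.

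A \emph{coloured graph} is a graph in which some vertices are assigned colours; the colouring need not be proper. We use the same symbol for a colour and for the set of vertices having that colour. The \emph{subdivision} of a graph is obtained by replacing each edge with a path of length two. Logarithms are to base two. We often use the bound $\binom{x}{j}\geq (x/j)^j$, valid for $x\geq j\geq 1$.

\subsection{Parameterised counting complexity}
\label{param}

An \emph{fpt-algorithm} runs in time $f(k)n^{O(1)}$, where $k$ is the parameter and $f$ is computable. Randomised algorithms may err with probability at most $1/3$, unless stated otherwise. The W[1]-complete problem \paramdec{Clique} asks whether a graph contains a clique on $t$ vertices, and has parameter $t$. The following notion is due to Arvind and Raman \cite{arvind}.

\begin{adef}
An FPTRAS for \paramcount{ISWP}$(\Phi)$ is a randomised algorithm which, given $G$, $k$ and rationals $\epsilon,\delta\in(0,1)$, returns a number $z$ such that
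\begin{equation}
|z-N_\Phi(G,k)|\leq \epsilon N_\Phi(G,k)
\label{accuracy}
\end{equation}
with probability at least $1-\delta$. Its running time is $f(k)$ times a polynomial in $n$, $1/\epsilon$ and $\log(1/\delta)$, where $f$ is computable.
\end{adef}

We may take $z$ to be an integer, since rounding at most doubles the error. An \emph{approximation oracle} for $\Phi$ is a function which answers each query $(G,k,\epsilon)$, where $1/\epsilon$ is an integer written in unary, with an integer $z$ satisfying \eqref{accuracy}.

\begin{adef}
\paramcount{ISWP}$(\Phi)$ is W[1]-hard to approximate if there is a randomised fpt-algorithm which solves \paramdec{Clique} when given any approximation oracle for $\Phi$, and in whose queries $k$ is bounded by a computable function of $t$.
\end{adef}

We use the following two hypotheses. The first is the usual assumption in parameterised approximate counting.
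\begin{description}
\item[(H)] \paramdec{Clique} has no randomised fpt-algorithm.
\item[(H$^*$)] There is a computable function $c\mapsto t(c)$ such that, for each $c\in\mathbb{N}$, cliques on $t(c)$ vertices cannot be detected in randomised time $O(n^c)$.
\end{description}
The second follows from any explicit unbounded lower bound on the exponent for detecting $t$-cliques, for example $\log\log t$. No exponential-time hypothesis is used. Under (H), a problem cannot both admit an FPTRAS and be W[1]-hard to approximate, since the FPTRAS, run with small $\delta$, could stand in for the oracle.

The definition of an FPTRAS in \cite{evenodd} does not require $f$ to be computable. Theorem \ref{antichain} holds whichever conventions about computability are adopted.

\subsection{Relationship to previous work}
\label{previous}

For exact counting, work since the dichotomy of \cite{cdm} has concentrated on deciding on which side a given property lies. Hardness is known for non-trivial hereditary properties \cite{focke}, for non-trivial edge-monotone properties \cite{dmw}, and for many other classes \cite{fourier,liu}; there are also non-trivial tractable properties \cite{scorpions}.

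Much less is known about approximation. Building on \cite{arvind}, Jerrum and Meeks \cite{connected} gave an FPTRAS for monotone properties whose minimal members have bounded treewidth. Their FPTRAS for even and odd subgraphs \cite{evenodd} comes from a structural theorem stating that the subgraphs are either absent or numerous enough to be found by sampling; Section \ref{approx} follows the same general plan. Meeks \cite{meeks} proved dichotomies for some special cases and examined how the variants of the problem are related. Dell, Lapinskas and Meeks \cite{dlm} showed that an fpt-algorithm for the \emph{multicolour} decision problem always yields an FPTRAS. In particular, every property has an FPTRAS if (H) fails. Corollary \ref{separation} shows that an fpt-algorithm for the uncoloured decision problem is not enough.

Ladner's theorem has analogues for general parameterised problems \cite{downey} and for general approximate counting problems \cite{bordewich}. Among results on subgraph problems, the closest to ours are those of Chen, Thurley and Weyer \cite{ctw} and of Roth and Wellnitz \cite{universal}. The former rule out a \emph{classical} dichotomy for induced subgraph isomorphism, in a setting where the parameterised dichotomy does hold. The latter show that homomorphism problems are universal for W[1] and \#W[1] when the class of host graphs may also be restricted. Neither applies to parameterised problems with unrestricted hosts.

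Several of our ingredients are known. Describing a computation table by a logical sentence goes back to B\"uchi \cite{buchi}. Lemma \ref{drc} adapts the two-sided form of dependent random choice used by Alon, Krivelevich and Sudakov \cite{aks}; see also \cite{fox}. Our use of the pigeonhole principle to produce the next step was suggested by arguments about ratios of differences in sum-product theory \cite{bkt}. The diagonalisations in Section \ref{intermediate} follow \cite{ladner,downey}.

\section{Encoding a computation in a property}
\label{encoding}

Throughout this section and the next, $M$ is a fixed deterministic Turing machine with a single one-way infinite tape. It never halts or moves off the tape, and each of its states is designated open or closed. On input $t$, the cells $0,\ldots,t-1$ initially hold the symbol $1$, the other cells are blank, and the head is on cell $0$. We call a pair $(t,T)$ \emph{open} if $M$, on input $t$, is in an open state after $T$ steps. Constants and degrees of polynomials may depend on $M$, but never on $t$ or $k$.

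We recall how to describe computations in Section \ref{tables}, define the property in Section \ref{property}, and give the reduction in Section \ref{reduction}.

\subsection{Computation tables}
\label{tables}

Given a relation $\preceq$, we write $x\approx x'$ if $x\preceq x'$ and $x'\preceq x$, and $x\prec x'$ if only the first of these holds. When $\preceq$ is a total preorder, its \emph{classes} are those of the equivalence relation $\approx$.

\begin{lma}
From $M$ we can compute a finite set $\sigma$ of binary relation symbols, including $\preceq$, $\Next$ and $\Dist$, and a universal first-order sentence $\theta$ over $\sigma$, without equality, such that $\preceq$ is a total preorder in every model of $\theta$ and the following hold.
\begin{enumerate}
\item If $1\leq t\leq q$ and $(t,q)$ is open, then $\theta$ has a model on $\{0,\ldots,q\}$ in which $\preceq$ is the usual order, $\Next(x,x')$ means $x'\equiv x+1 \pmod{q+1}$, and $\Dist(x,x')$ means $x'\equiv x+t \pmod{q+1}$.
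\item Suppose that a finite model of $\theta$ has $T+1$ classes, where $T\geq t\geq 1$, and contains an infinite sequence $x_1,x_2,\ldots$ such that $\Next(x_j,x_{j+1})$ and $\Dist(x_j,x_{j+t})$ hold for every $j$. Then $(t,T)$ is open.
\end{enumerate}
\label{table}
\end{lma}
\begin{proof}
The \emph{content} of a cell is its symbol, together with the state of $M$ if the head is there. For each possible content we use one relation, expressing that this is the entry in row $x$ and column $z$ of a table. We also use predicates $\First$ and $\Last$, regarded as the diagonals of binary relations. Write $x\lhd x'$ for the conjunction of $\Next(x,x')$ and $x\prec x'$. The sentence $\theta$ states the following.
\begin{itemize}
\item The relation $\preceq$ is a total preorder, every relation is invariant under $\approx$, and each position of the table has exactly one entry.
\item If $\First(x)$ then $x\preceq z$ for all $z$, and if $\Last(x)$ then $z\preceq x$ for all $z$.
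\item If $\Next(x,x')$, then either both $\Last(x)$ and $\First(x')$ hold, or $x\prec x'$ and no $z$ satisfies $x\prec z\prec x'$.
\item If $\First(x)$ and $\Dist(x,x')$, then row $x$ is an initial configuration: the columns $z\prec x'$ hold $1$, the others are blank, and the head is in column $x$ in the initial state.
\item If $x\lhd x'$ and $z^-\lhd z\lhd z^+$, then the entry at $(x',z)$ is the one which $M$ produces from the entries at $(x,z^-)$, $(x,z)$ and $(x,z^+)$. The same holds with a blank cell in place of column $z^-$ if $\First(z)$, or in place of column $z^+$ if $\Last(z)$.
\item If $\Last(x)$, then no entry in row $x$ contains a closed state.
\end{itemize}

For the first claim, take the true table of times and cells $0,\ldots,q$, with $\First$ holding at $0$ and $\Last$ at $q$. The head stays within these cells and cell $q+1$ is blank, so $\theta$ holds.

For the second, the sequence cannot increase forever, so it returns infinitely often from a $\Last$ element to a $\First$ element. Between two consecutive returns it visits all the classes in order. Number the classes $0,\ldots,T$. Then we have $\First(0)$, $\Last(T)$, $\Dist(0,t)$, and $i\lhd i+1$ for all $i<T$. By induction, row $i$ is the configuration of $M$ on input $t$ after $i$ steps. The head appears in row $T$, so the last condition shows that $(t,T)$ is open.
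\end{proof}

\subsection{The property}
\label{property}

Let $I=\sigma\times[4]$. We work with the $\chi=8+|I|$ colours
$$X,\quad A_0,\ A_1,\quad B_0,\ B_1,\quad U,\ U_1,\ U_2,\quad C_i\ \ (i\in I),$$
and write $A=A_0\cup A_1$. Informally, $X$ holds an instance of the clique problem. Ordered pairs of vertices of $A$, written $ww'$, name the elements of a model of $\theta$. The colours $B_0$ and $B_1$ are used to pass from one element to the next, and the remaining colours store the relations of the model.

Vertices of colour $B_s$ or $C_i$ are called \emph{blocks}. A block in $B_s$ is \emph{owned} by its neighbours in $A_s$ and \emph{contains} its neighbours in $A_{1-s}$. A block in $C_i$ is owned by its neighbours in $A$ and contains its neighbours in $U$. The \emph{partners} of a vertex of $U$ are its neighbours in $U_1\cup U_2$.

Let $R\in\sigma$, and let $w_1,\ldots,w_4$ be vertices of $A$, not necessarily distinct. A \emph{certificate} for $R(w_1w_2,w_3w_4)$ consists of
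\begin{itemize}
\item distinct vertices $u,u'\in U$;
\item for each $j\in[4]$, a block of colour $C_{(R,j)}$ which is owned by $w_j$ and contains $u$ and $u'$;
\item a partner of $u$ in $U_1$ and a partner of $u'$ in $U_2$.
\end{itemize}
It is \emph{positive} if the two partners are adjacent, and \emph{negative} otherwise. A \emph{reading} of a set $W\subseteq A$ is a $\sigma$-structure on $W\times W$ obtained by choosing a certificate for every $R\in\sigma$ and every $(w_1,\ldots,w_4)\in W^4$, and declaring $R(w_1w_2,w_3w_4)$ to be true exactly when the chosen certificate is positive. If some certificate is missing, then $W$ has no reading.

A pair $zz'$ \emph{follows} a pair $ww'$ if each of $w$ and $w'$ owns a block containing both $z$ and $z'$. An \emph{$(R,\ell)$-fault} consists of pairs $w_0w_0',\ldots,w_{\ell+1}w_{\ell+1}'$ of vertices of $A$, blocks showing that each of these pairs follows the previous one, and a negative certificate for $R(w_1w_1',w_{\ell+1}w_{\ell+1}')$. We require all $4\ell+14$ of these vertices to be distinct.

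Let $r$ be the number of variables in $\theta$. The \emph{rules} for a coloured graph are as follows.
\begin{description}
\item[(R1)] No block has two owners. No vertex is contained in two blocks with the same colour and the same owner. No vertex of $U$ has two partners of the same colour.
\item[(R2)] Every reading of a set of at most $2r$ vertices satisfies $\theta$.
\item[(R3)] If $w,w'\in A_0$ are distinct and $z\in A_1$, then no reading of $\{w,w',z\}$ satisfies all of $ww\approx w'w'$, $wz\approx w'z$ and $zw\approx zw'$.
\item[(R4)] There is no $(\Next,1)$-fault.
\end{description}

Our property will compare two kinds of configuration. A \emph{triad} consists of vertices $w\in A_0$, $z\in A_1$ and $u\in U$, together with a partner of $u$ in each of $U_1$ and $U_2$, a block owned by $w$ containing $z$, a block owned by $z$ containing $w$, and, for each $i\in I$, two blocks of colour $C_i$ containing $u$, one owned by $w$ and the other by $z$. A triad has $g=7+2|I|\geq 31$ vertices, and under (R1) it is determined by $(w,z,u)$.

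A \emph{pool} is one of the sets $X$, $A_0$, $A_1$ and $U$, or the set of all blocks with a given colour and a given owner. The \emph{weight} $d(P)$ of a pool $P$ depends on its colour:
\begin{center}
\begin{tabular}{c|ccccc}
colour & $X$ & $B_s$ & $A_s$ & $C_i$ & $U$ \\ \hline
weight & 1 & 1 & 3 & 4 & 20
\end{tabular}
\end{center}
The \emph{scale} of a coloured graph is the least positive integer $m$ such that $|P|\leq m^{d(P)}$ for every pool $P$. A graph of scale $m$ which obeys (R1) has at most $m^{26}$ triads.

Next we represent the colours within an uncoloured graph. Identify them with $[\chi]$. A \emph{frame} is a vertex set inducing the following graph: a clique $a_1,\ldots,a_{\chi+3}$ and an independent set $p_1,\ldots,p_\chi$, where $p_i$ is adjacent to $a_j$ exactly when $j\leq i$. The vertex $p_i$ is identified by having degree $i$ within the frame. A frame defines a colouring, in which a vertex outside the frame has colour $i$ if $p_i$ is its only neighbour in the frame.

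A \emph{defect} consists either of two different frames, or of a frame together with vertices witnessing that its colouring breaks a rule. We can compute from $M$ a constant $c_0\geq 2\chi+3$ such that every graph with a defect has a defect on at most $c_0$ vertices. Whether given vertices form a defect depends only on the subgraph they induce.

For each $t\geq 4$, set
$$\tau=t+\binom{t}{2},\qquad b=30000\,c_0t^2,\qquad L=26b-\frac{b}{500},\qquad k(t)=2\chi+3+\tau+gb.$$
The function $k(t)$ is strictly increasing, and $L$ is divisible by every weight.

\begin{adef}
A graph $H$ has property $\Phi_M$ if it has $k(t)$ vertices for some $t\geq 4$, and either it has a defect, or it has a frame whose colouring satisfies one of the following.
\begin{description}
\item[(P1)] There is a $(\Dist,t)$-fault.
\item[(P2)] The vertices outside the frame consist of $L/d(P)$ members of some pool $P$, their owner if they are blocks, and further vertices of $X$.
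\item[(P3)] The vertices outside the frame consist of $b$ disjoint triads, together with $\tau$ vertices of $X$ which induce the subdivision of $K_t$.
\end{description}
\end{adef}

This property is decidable, uniformly in $M$. The exponent $L$ is chosen so that sets of type (P3) can greatly outnumber those of type (P2) only if the number of triads is close to $m^{26}$ on a logarithmic scale.

\subsection{The reduction}
\label{reduction}

We now show that open pairs give rise to hard instances. Let $a=2000(g+2)$.

\begin{thm}
Let $t\geq 4$, let $Y$ be a graph on $y$ vertices, and let $q\geq\max\{y^a,b^{3b}\}$ be a power of two such that $(t,q)$ is open. In time polynomial in $q$ we can construct a graph $G$ such that $N_{\Phi_M}(G,k(t))\geq q^{26b-1}$ if $Y$ has a $t$-clique, and $N_{\Phi_M}(G,k(t))\leq q^{26b-2}$ otherwise.
\label{hardness}
\end{thm}
\begin{proof}
Let $\mathfrak{A}$ be the model from the first part of Lemma \ref{table}, and identify its universe with $\mathbb{Z}_{q+1}$. We construct a coloured graph whose only edges are those specified below. The graph on $X$ is the subdivision of $Y$, so $|X|\leq y^2\leq q$.

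Regard $\F_{q^2}$ as a two-dimensional space over $\F_q$, and let $\det(\cdot,\cdot)$ be the determinant with respect to some basis. Choose a generator $\xi$ of $\F_{q^2}^{\times}$, and define $\lambda:\F_{q^2}^{\times}\rightarrow\mathbb{Z}_{q+1}$ by $\lambda(\xi^j)=j$. Since $\F_q^\times$ is generated by $\xi^{q+1}$, two non-zero vectors have the same value of $\lambda$ exactly when their determinant vanishes.

Let $A_0$ and $A_1$ be disjoint copies of $\F_{q^2}\times\F_q$, and write their elements as $w=(\bar w,\dot w)$. Each $w\in A_s$ owns $q$ blocks of colour $B_s$, one for each $\beta\in\F_q$; this block contains those $z\in A_{1-s}$ for which
\begin{equation}
\det(\bar z,\xi\bar w)+\dot z=\beta.
\label{block}
\end{equation}
By \eqref{block}, distinct vertices $z,z'$ in a common block satisfy $\bar z\neq\bar z'$.

We give each ordered pair of vertices of $A$ a \emph{label} in $\mathbb{Z}_{q+1}$. If $w$ and $w'$ have the same colour and $\bar w\neq\bar w'$, the label of $ww'$ is $\lambda(\bar w-\bar w')$. Fix an injection $\kappa:A_0\rightarrow\mathbb{Z}_{q+1}^3$; for $w\in A_0$ and $z\in A_1$, the labels of $ww$, $wz$ and $zw$ are the three coordinates of $\kappa(w)$. All other pairs have label $0$.

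Suppose that $\bar w\neq\bar w'$, that $z\neq z'$, and that $zz'$ follows $ww'$. Taking differences of the four corresponding instances of \eqref{block} gives
$$\det\bigl(\bar z-\bar z',\ \xi(\bar w-\bar w')\bigr)=0.$$
Both vectors are non-zero, so
\begin{equation}
\mathrm{label}(zz')=\mathrm{label}(ww')+1.
\label{successor}
\end{equation}

Let $U$ be the set of the $q^{20}$ polynomials of degree at most four over $\F_{q^4}$. As $q\geq 2\chi$, there is an injection $\iota:A\times I\rightarrow\F_{q^4}$. Each $w\in A$ owns $q^4$ blocks of colour $C_i$, which partition the polynomials $u\in U$ according to the value $u(\iota(w,i))$. Let $U_1$ and $U_2$ be copies of $U$, and join each $u\in U$ to its two copies. Join the copy of $u$ in $U_1$ to the copy of $u'$ in $U_2$ if $u\neq u'$ and there are $R\in\sigma$ and $w_1,\ldots,w_4\in A$ such that
\begin{itemize}
\item $u-u'$ vanishes at $\iota(w_j,(R,j))$ for each $j\in[4]$, and
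\item $R(\mathrm{label}(w_1w_2),\mathrm{label}(w_3w_4))$ holds in $\mathfrak{A}$.
\end{itemize}
Finally, obtain $G$ by adding a frame and joining every vertex of colour $i$ to $p_i$. All of this takes time polynomial in $q$.

We claim that $G$ has no defect and no $(\Dist,t)$-fault. Every colour class other than $X$ is independent, and $X$ induces a bipartite graph. Each coloured vertex has only one neighbour in the frame, so a clique containing a coloured vertex has at most $\chi+2$ vertices. Hence $a_1,\ldots,a_{\chi+3}$ form the only clique of size $\chi+3$. The only other vertices with a neighbour in this clique are $p_1,\ldots,p_\chi$, so the frame is unique.

Rule (R1) holds by construction. A non-zero polynomial $u-u'$ has at most four roots, so the first condition above determines $R$ and $w_1,\ldots,w_4$. Thus a certificate is positive precisely when the corresponding relation holds between the labels in $\mathfrak{A}$. Since $\theta$ is universal and does not use equality, every reading satisfies $\theta$, which gives (R2). Rule (R3) follows from the injectivity of $\kappa$. In an $(R,\ell)$-fault, the vertices $w_1$ and $w_1'$ lie in a common block, so $\bar w_1\neq\bar w_1'$; by \eqref{successor}, the label of $w_{\ell+1}w_{\ell+1}'$ is then that of $w_1w_1'$ plus $\ell$. So there is neither a $(\Next,1)$-fault nor a $(\Dist,t)$-fault, and the claim follows.

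It remains to count the sets of types (P2) and (P3). There are at most $2\chi q^3\leq q^4$ non-empty pools, each satisfying $|P|\leq q^{d(P)}$, and $k(t)\leq(g+2)b$. The number of sets of type (P2) is therefore at most
$$q^4\cdot q^L\cdot y^{2(g+2)b}\leq q^{4+L+b/1000}\leq q^{26b-2}.$$
As $t\geq 4$, the branch vertices of a subdivided $K_t$ in $X$ must be vertices of $Y$. So $X$ contains an induced subdivision of $K_t$ if and only if $Y$ has a $t$-clique, and without such a clique there are no sets of type (P3).

If there is a clique, fix its subdivision, and choose any $b$ vertices from each of $A_0$, $A_1$ and $U$. Grouping them arbitrarily into $b$ triples gives $b$ disjoint triads, and hence a set of type (P3). Different choices give different sets, so there are at least
$$\binom{q^3}{b}^2\binom{q^{20}}{b}\geq\frac{q^{26b}}{b^{3b}}\geq q^{26b-1}$$
of them.
\end{proof}

\section{Decision and approximate counting}
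\label{approx}

We now show that hard instances occur only at sizes close to those used in Theorem \ref{hardness}. Section \ref{background} collects the tools we need, Section \ref{structural} contains the structural results, and Section \ref{algorithms} turns them into algorithms.

\subsection{Background}
\label{background}

Let $\cE$ be a family of $k$-element subsets of an $n$-element set $V$. A \emph{colourful test} for $\cE$ decides, given disjoint sets $V_1,\ldots,V_k\subseteq V$, whether some member of $\cE$ has one element in each $V_i$.

\begin{thm}[Dell, Lapinskas and Meeks \cite{dlm}]
There are randomised algorithms which, given a colourful test for $\cE$ as an oracle and $\epsilon,\delta\in(0,1)$, perform the following tasks in time $f(k)$ times a polynomial in $n$, $1/\epsilon$ and $\log(1/\delta)$, where $f$ is computable.
\begin{enumerate}
\item Estimate $|\cE|$ with relative error at most $\epsilon$, with probability at least $1-\delta$.
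\item If $\cE\neq\emptyset$, either report failure or output a member of $\cE$, each member being output with probability between $(1-\epsilon)/|\cE|$ and $(1+\epsilon)/|\cE|$.
\end{enumerate}
\label{dlm-thm}
\end{thm}

We also need a form of dependent random choice, for which we include a proof. In the statement and the proof, the vertices in a tuple need not be distinct.

\begin{lma}
There is an absolute constant $m_0\geq 100$ such that the following holds for every integer $m\geq m_0$. Let $\Gamma$ be a tripartite graph with parts $A_0$, $A_1$ and $U$, where $|A_0|,|A_1|\leq m^3$ and $|U|\leq m^{20}$. If $\Gamma$ has at least $m^{26-1/500}$ triangles, then there are non-empty sets $W_0\subseteq A_0$ and $W_1\subseteq A_1$ such that
\begin{enumerate}
\item any four vertices of $W_0\cup W_1$ have more than $m^{16}$ common neighbours in $U$, and
\item for $s\in\{0,1\}$, any two vertices of $W_s$ have at least $2m^2$ common neighbours in $W_{1-s}$.
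\end{enumerate}
\label{drc}
\end{lma}
\begin{proof}
Add isolated vertices so that the parts have sizes exactly $m^3$, $m^3$ and $m^{20}$. We sample in three rounds, always uniformly and independently, and assume that $m$ is sufficiently large.

First choose five vertices of $U$. Let $A'$ be their common neighbourhood, and let $e$ be the number of edges of $\Gamma$ inside $A'$. By convexity,
$$\mathbb{E}[e]\geq m^6\bigl(m^{-1/500}\bigr)^5=m^{6-1/100}.$$
Let $\beta_1$ be the number of $4$-tuples from $A'$ with at most $m^{16}$ common neighbours in $U$. Then $\mathbb{E}[\beta_1]\leq(2m^3)^4(m^{-4})^5=16m^{-8}$, so some outcome satisfies $e-m^6\beta_1\geq\frac12m^{6-1/100}$. Since $e\leq m^6$, this outcome has $\beta_1=0$. Let $\Gamma'$ be the bipartite graph with parts $A_0$ and $A_1$ whose edges are these $e$ edges. For the rest of the proof, neighbourhoods are taken in $\Gamma'$.

Next choose $49$ vertices of $A_0$, and let $W_1$ be their common neighbourhood. Let $\beta_2$ be the number of $15$-tuples from $W_1$ with fewer than $2m^2$ common neighbours. We have
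$$\mathbb{E}|W_1|\geq m^3\bigl(\tfrac12m^{-1/100}\bigr)^{49}=2^{-49}m^{2.51},\qquad \mathbb{E}[\beta_2]\leq m^{45}(2/m)^{49}=2^{49}m^{-4}.$$
Some outcome therefore satisfies $|W_1|-m^3\beta_2\geq m^{5/2}$, and so has $|W_1|\geq m^{5/2}$ and $\beta_2=0$.

Finally choose $13$ vertices of $W_1$, and let $W_0$ be their common neighbourhood. The expected number of pairs from $W_0$ with fewer than $2m^2$ common neighbours in $W_1$ is at most $m^6(2m^{-1/2})^{13}<1$, so we may fix an outcome with no such pair. Any two vertices of $W_1$, together with the $13$ chosen vertices, have at least $2m^2$ common neighbours, all of which lie in $W_0$. This proves the second conclusion and shows that $W_0\neq\emptyset$. The first conclusion holds because $W_0\cup W_1\subseteq A'$.
\end{proof}

\subsection{Structural results}
\label{structural}

The rules only forbid configurations; they never assert that a vertex or a certificate exists. Our key lemma shows that a large number of triads nevertheless forces a complete computation to be present.

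\begin{lma}
Let $t\geq 4$. Suppose that a coloured graph on at most $n$ vertices obeys the rules, has no $(\Dist,t)$-fault, and has scale $m\geq\max\{m_0,t^2\}$. If it has at least $m^{26-1/500}$ triads, then $(t,T)$ is open for some $T$ with $m^{1/2}\leq T\leq n^2$.
\label{rigidity}
\end{lma}
\begin{proof}
Define a tripartite graph $\Gamma$ on $A_0\cup A_1\cup U$ as follows. Join $w\in A_0$ to $z\in A_1$ if each is contained in a block owned by the other. Join $w\in A$ to $u\in U$ if $u$ has partners of both colours and, for each $i\in I$, is contained in a block of colour $C_i$ owned by $w$. By (R1), distinct triads give distinct triangles of $\Gamma$. Let $W_0$ and $W_1$ be the sets provided by Lemma \ref{drc}, and put $W=W_0\cup W_1$. Note that $|W_0|\geq 2m^2$.

We first show that $W$ has a reading. Let $R\in\sigma$ and $w_1,\ldots,w_4\in W$. These vertices have more than $m^{16}$ common $\Gamma$-neighbours in $U$. For every $j\in[4]$, each of these neighbours lies in one of the at most $m^4$ blocks of colour $C_{(R,j)}$ owned by $w_j$. Two of them must lie in the same four blocks, and this gives a certificate for $R(w_1w_2,w_3w_4)$.

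Fix a reading $\mathfrak{B}$ of $W$. A failure of the universal sentence $\theta$ in $\mathfrak{B}$ would involve at most $r$ pairs, and hence at most $2r$ vertices. By (R2), $\mathfrak{B}$ is therefore a model of $\theta$. Let $T+1$ be its number of classes, so that $T\leq|W|^2\leq n^2$. For a fixed $z\in W_1$, rule (R3) says that a vertex $w\in W_0$ is determined by the classes of $ww$, $wz$ and $zw$. Thus $(T+1)^3\geq 2m^2$, which implies $T\geq m^{1/2}\geq t$.

We now construct an infinite sequence $x_0,x_1,\ldots$ of pairs of distinct vertices, taken alternately from $W_0$ and $W_1$, in which each pair follows the previous one and any $t+2$ consecutive pairs are disjoint. Choose $x_0$ in $W_0$ arbitrarily. Suppose that $x_j=ww'$ has been chosen in $W_s$. The vertices $w$ and $w'$ have at least $2m^2$ common $\Gamma$-neighbours in $W_{1-s}$, and more than $m^2$ of these lie outside the most recent $t+1$ pairs. Each of $w$ and $w'$ owns at most $m$ blocks of colour $B_s$. So two of these neighbours lie in the same block of $w$ and in the same block of $w'$, and we take them as $x_{j+1}$.

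Let $j\geq 1$. If $\Dist(x_j,x_{j+t})$ were false in $\mathfrak{B}$, its certificate would be negative, and the pairs $x_{j-1},\ldots,x_{j+t}$ would yield a $(\Dist,t)$-fault. (The blocks involved are distinct by (R1), since any two differ in colour or in owner.) So $\Dist(x_j,x_{j+t})$ holds. In the same way, (R4) shows that $\Next(x_j,x_{j+1})$ holds. By the second part of Lemma \ref{table}, $(t,T)$ is open.
\end{proof}

For the remainder of this section we use the following notation, for a graph $G$ which has a frame but no defect, and $k=k(t)$. The frame is unique, so $G$ has a well-defined colouring. Let $\cE$ be the family of $k$-sets inducing a graph with property $\Phi_M$; these are exactly the $k$-sets which contain the frame and satisfy (P1), (P2) or (P3). Let $\cE'$ be the family of sets consisting of the frame, $b$ disjoint triads and \emph{any} $\tau$ vertices of $X$. We say that $n$ is \emph{closed for $t$} if there is no $T$ with $n^{1/k(t)}\leq T\leq n^2$ such that $(t,T)$ is open.

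\begin{lma}
Suppose that $n$ is closed for $t$, and that $|X|\geq\max\{m_0,2k,n^{1/\tau}\}$. Then $|\cE'|\leq(2k)^k|\cE|$.
\label{domination}
\end{lma}
\begin{proof}
Let $D$ be the number of triads. Then $|\cE'|\leq D^b|X|^\tau$, and $D\leq n^3$ by (R1).

Suppose first that there is a $(\Dist,t)$-fault. Together with the frame it has $v=2\chi+4t+17$ vertices, and every $k$-set containing these belongs to $\cE$. As $k-v\geq\tau+3b$, we obtain
$$|\cE|\geq\binom{n-v}{k-v}\geq\Bigl(\frac nk\Bigr)^{k-v}\geq\frac{n^{\tau+3b}}{k^k}\geq\frac{|\cE'|}{k^k}.$$

Now suppose that there is no such fault, and let $m$ be the scale. We have $m\geq|X|$, so $m\geq\max\{m_0,t^2\}$ and $m^{1/2}\geq n^{1/(2\tau)}\geq n^{1/k}$. Since $n$ is closed for $t$, Lemma \ref{rigidity} gives $D<m^{26-1/500}$, and hence $|\cE'|\leq m^L|X|^\tau$.

By the minimality of $m$, some pool $P$, of weight $d$ say, satisfies $|P|>(m-1)^d\geq(m/2)^d\geq k$. A set of type (P2) for this pool is obtained by choosing $L/d$ members of $P$ and $j$ further vertices of $X$, where $j\geq\tau+gb-L-1\geq\tau$. If $P\neq X$ there are $\binom{|P|}{L/d}\binom{|X|}{j}$ such sets, and if $P=X$ there are $\binom{|X|}{L+j}$. In either case,
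$$|\cE|\geq\frac{|P|^{L/d}|X|^{j}}{k^k}\geq\frac{m^L|X|^\tau}{2^Lk^k}\geq\frac{|\cE'|}{(2k)^k}.\qedhere$$
\end{proof}

\subsection{Algorithmic implications}
\label{algorithms}

The only part of the definition of $\Phi_M$ which is difficult to test is the subdivided clique in (P3).

\begin{lma}
There is a colourful test for $\cE\cup\cE'$ running in time $f(k)n^{O(1)}$, and a colourful test for $\cE$ running in time $f(k)n^{O(1)}(1+|X|^\tau)$, where $f$ is computable.
\label{tests}
\end{lma}
\begin{proof}
A set belongs to $\cE\cup\cE'$ if and only if it has type (P1), has type (P2), or lies in $\cE'$. Each of these conditions says that the $k$ vertices can be assigned roles satisfying one of a constant number of systems of constraints. A constraint says that a vertex is a specified vertex of the frame, that it has a specified colour, or that two vertices are adjacent or non-adjacent.

In each system, the graph of constrained pairs has treewidth bounded independently of $t$. For (P2) it is a star together with isolated vertices, and for $\cE'$ its components have at most $g$ vertices. For (P1), deleting the eight roles of the certificate leaves, apart from isolated vertices, a sequence of groups of at most four roles, with constraints only within a group or between consecutive groups.

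Given $V_1,\ldots,V_k$, we try all $k!$ ways of matching the roles with these sets. As the sets are disjoint, the chosen vertices are automatically distinct. Each matching thus gives a binary constraint satisfaction problem of bounded treewidth, which can be solved in polynomial time \cite{freuder}.

To test $\cE$, we replace $\cE'$ by (P3). We try all choices for the $\tau$ vertices of $X$, retain those which induce the subdivision of $K_t$, and find the remaining vertices as before.
\end{proof}

We deal first with the decision problem.

\begin{thm}
For every $M$, the problem \paramdec{ISWP}$(\Phi_M)$ is in FPT.
\label{decision}
\end{thm}
\begin{proof}
We may assume that $k=k(t)\leq n$. Frames and defects can be found in polynomial time. If there is a defect the answer is yes, and if there is no frame it is no. Otherwise, if $|X|\geq k$, there is a set of type (P2). If $|X|<k$, Lemma \ref{tests} gives a colourful test for $\cE$ in fpt time, which we apply to each colouring in a $k$-perfect family of hash functions \cite{ayz}.
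\end{proof}

The next theorem is the converse to Theorem \ref{hardness}.

\begin{thm}
There is a randomised algorithm, with the running time of an FPTRAS, which on input $(G,k(t),\epsilon,\delta)$ estimates $N_{\Phi_M}(G,k(t))$ with relative error at most $\epsilon$, with probability at least $1-\delta$, provided that $n$ is closed for $t$.
\label{scheme}
\end{thm}
\begin{proof}
Put $k=k(t)$, and use the first of the following steps that applies.
\begin{enumerate}
\item If $n<k$ or $G$ has no frame, return $0$.
\item If $G$ has a defect, estimate the count by sampling $k$-sets uniformly.
\item If $|X|<\max\{m_0,2k,n^{1/\tau}\}$, estimate $|\cE|$ using Theorem \ref{dlm-thm}.
\item Otherwise, use Theorem \ref{dlm-thm} to estimate $|\cE\cup\cE'|$ and to draw samples from $\cE\cup\cE'$, both with accuracy $\epsilon/10$. Multiply the estimate by the proportion of samples which lie in $\cE$.
\end{enumerate}
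In step 2, every $k$-set containing a fixed defect on at most $c_0$ vertices is counted, and these make up a proportion at least $n^{-c_0}$ of all $k$-sets. By a Chernoff bound, $O(n^{c_0}\epsilon^{-2}\log(2/\delta))$ samples suffice. In step 3 we have $|X|^\tau\leq n+(m_0+2k)^\tau$, so the test for $\cE$ in Lemma \ref{tests} runs in fpt time.

In step 4 we use the test for $\cE\cup\cE'$. The family $\cE$ is non-empty because $|X|\geq k$. If $n$ is closed for $t$, then by Lemma \ref{domination} it makes up a proportion at least $1/(1+(2k)^k)$ of $\cE\cup\cE'$. Hence $O((2k)^k\epsilon^{-2}\log(2/\delta))$ samples suffice. In both sampling steps, a sample is checked in time depending only on $k$.
\end{proof}

\section{Intermediate problems}
\label{intermediate}

It remains to choose the machine. Given a program enumerating a set $Z\subseteq\mathbb{N}$, consider the machine which, on input $t$, runs the program using open states only, and enters a closed state forever if and when $t$ is enumerated. We write $\Phi_Z$ for the associated property, with the understanding that it depends on the program. A decision procedure for $\Phi_Z$ can be computed from the program.

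\begin{lma}
Let $t\geq 4$.
\begin{enumerate}
\item If $t\notin Z$, then we can decide whether a $y$-vertex graph has a $t$-clique in time $f(t)y^{O(1)}$, where $f$ is computable, using one query of the form $(G,k(t),1/2)$ to an approximation oracle for $\Phi_Z$.
\item If $t\in Z$, then $N_{\Phi_Z}(G,k(t))$ can be approximated as in the definition of an FPTRAS, by an algorithm which does not depend on $t$. The factor in the running time which depends on $t$ is a partial computable function defined on $Z$.
\end{enumerate}
\label{switch}
\end{lma}
\begin{proof}
If $t\notin Z$, then every pair $(t,q)$ is open. Apply Theorem \ref{hardness} with the least power of two $q\geq\max\{y^a,b^{3b}\}$. The two bounds differ by a factor $q>3$, so the answer to the query distinguishes them.

If $t\in Z$, run the machine to find the time $T_0$ at which it enters a closed state. Every $n>T_0^{k(t)}$ is closed for $t$, and for these we use Theorem \ref{scheme}. For smaller $n$ we count by exhaustive search.
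\end{proof}

Taking $Z=\emptyset$ and using Theorem \ref{decision}, we can already separate decision from approximate counting.

\begin{cor}
There is a property $\Phi$ such that \paramdec{ISWP}$(\Phi)$ is in FPT but \paramcount{ISWP}$(\Phi)$ is W[1]-hard to approximate.
\label{separation}
\end{cor}

We now prove the main theorem.

\begin{thm}
Assume \textup{(H)}. There is a decidable graph property $\Phi$ such that \paramcount{ISWP}$(\Phi)$ admits no FPTRAS and is not W[1]-hard to approximate. For this property the decision problem is in FPT, and exact counting is \#W[1]-complete.
\label{main}
\end{thm}
\begin{proof}
We take $\Phi=\Phi_Z$ for a suitable $Z$. Lemma \ref{switch} has two consequences.
\begin{itemize}
\item[(a)] If $Z$ is cofinite, then there is an FPTRAS. Indeed, the finitely many values $k(t)$ with $t\notin Z$ can be handled by exhaustive search in polynomial time.
\item[(b)] If the complement of $Z$ has an infinite recursively enumerable subset, then the problem is W[1]-hard to approximate. Indeed, given an instance $(Y,t)$ of \paramdec{Clique}, we can compute some $t'\geq\max\{t,4\}$ outside $Z$, and add $t'-t$ universal vertices to $Y$.
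\end{itemize}

By the recursion theorem, the enumeration of $Z$ may use a program for $Z$, and so may compute the numbers $N_{\Phi_Z}(G,k)$.

Make an effective list of all \emph{candidates} of two kinds. A \emph{scheme candidate} is a purported FPTRAS for \paramcount{ISWP}$(\Phi_Z)$, and a \emph{reduction candidate} is a purported reduction showing that this problem is W[1]-hard to approximate. Each consists of a randomised algorithm, a polynomial, and a program for a partial function; the last two specify the claimed bounds on the running time and on the parameters of queries.

Each candidate is tested on all of its possible inputs in turn. To test an input, we evaluate the claimed bounds, and then check exhaustively that they are respected and that the output is correct with the required probability. For a reduction we do this for every approximation oracle, which is a finite task because only finitely many queries and answers are possible. If a test fails or does not terminate, the candidate takes no further tests. Thus a candidate passes infinitely many tests if and only if it is correct.

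At stage $s$ of the enumeration, we advance the testing of each of the first $s$ candidates by one step. If candidate $i$ thereby passes a test, it \emph{acts} as follows.
\begin{itemize}
\item A scheme candidate reserves the number $s+1$.
\item A reduction candidate enumerates into $Z$ every $t\leq s$ which has not been reserved by a candidate $j<i$.
\end{itemize}

Suppose that some candidate is correct, and let $i$ be the first. Then $i$ acts infinitely often, while the earlier candidates act only finitely often. If $i$ is a reduction candidate, only finitely many numbers are ever protected from it. So $Z$ is cofinite, and by (a) there is also an FPTRAS. If $i$ is a scheme candidate, the numbers it reserves after the earlier candidates have stopped acting never enter $Z$. These form an infinite recursively enumerable set, so by (b) the problem is also W[1]-hard to approximate.

Both cases contradict (H). Hence no candidate is correct, which proves the first assertion. The decision problem is in FPT by Theorem \ref{decision}. Exact counting is not in FPT, since there is no FPTRAS. It is therefore \#W[1]-hard by the dichotomy of \cite{cdm}, and it belongs to \#W[1] by \cite{connected}.
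\end{proof}

For exact counting, the width parameter of \cite{cdm} can be computed from the list of $k$-vertex graphs having the property. The next result shows that there is no analogous parameter for approximation. Say that a set $\mathcal{H}$ of $k$-vertex graphs has \emph{exponent at most $c$} if the number of induced subgraphs isomorphic to members of $\mathcal{H}$ can be estimated, with relative error at most $1/2$, in randomised time $O(n^c)$.

\begin{thm}
Assume \textup{(H$^*$)}. There is a constant $c$ such that the following holds for every $c'\geq c$. No algorithm, given $k$ and a set $\mathcal{H}$ of $k$-vertex graphs, accepts whenever $\mathcal{H}$ has exponent at most $c$ and rejects whenever $\mathcal{H}$ does not have exponent at most $c'$.
\label{undecidable}
\end{thm}
\begin{proof}
Let $Z$ be the set of numbers $2^e(2j+1)$ such that the $e$th program halts, and let $\mathcal{H}_t$ be the set of $k(t)$-vertex graphs with property $\Phi_Z$. By Lemma \ref{switch}, there is a constant $c$ such that $\mathcal{H}_t$ has exponent at most $c$ whenever $t\in Z$. By the same lemma and (H$^*$), there is a number $t_0\geq 4$ such that $\mathcal{H}_t$ does not have exponent at most $c'$ whenever $t\geq t_0$ and $t\notin Z$. Applied to $\mathcal{H}_t$ with $t=2^e(2t_0+1)$, an algorithm as in the statement would decide whether the $e$th program halts.
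\end{proof}

The proof of Theorem \ref{main} uses the standard requirement that the bounds in a reduction be computable. We finish by showing that the failure of dichotomy does not depend on this convention.

Say that $\Phi$ \emph{weakly reduces} to $\Psi$ if there is a constant $c$ with the following property: for each $k$, some randomised algorithm estimates $N_\Phi(G,k)$ with relative error at most $1/2$ in time $O(n^c)$, using an approximation oracle for $\Psi$ with only finitely many parameter values. The algorithm and the implied constant may depend arbitrarily on $k$. Weak reductions from \paramdec{Clique} are defined in the same way.

\begin{thm}
Assume \textup{(H$^*$)}. For every $h\geq 2$ there are properties $\Phi_1,\ldots,\Phi_h$, none of which weakly reduces to any other, and to none of which \paramdec{Clique} weakly reduces. In particular, none of them admits an FPTRAS or is W[1]-hard to approximate, even if all computability requirements are dropped from these definitions.
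\label{antichain}
\end{thm}
\begin{proof}
We may assume that $t(c)\geq 4$ for all $c$. We describe one machine, which ignores its input and whose states are divided into $h$ groups. The property $\Phi_i$ is obtained by declaring exactly the states in group $i$ to be open.

The machine works in phases. Each phase is devoted to a triple $(\mathcal{A},c,i)$, where $\mathcal{A}$ is a randomised algorithm, $c\in\mathbb{N}$ and $i\in[h]$, and each triple is treated infinitely often. During the phase, only states from group $i$ are used. The machine first computes an upper bound $T_0$ on the time at which the phase began. It then searches exhaustively for a graph on $y\geq 2^{T_0}$ vertices on which $\mathcal{A}$, stopped after $y^c$ steps, fails to decide the existence of a $t(c)$-clique with probability at least $2/3$. Such a graph exists by (H$^*$), since finitely many errors could be corrected using a table. The machine then waits for $2^y$ further steps and ends the phase.

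Say that $y$ has \emph{type $i$} if the machine is in group $i$ at all times between $\log y$ and $2^y$. The construction ensures the following.
\begin{itemize}
\item[($*$)] For all $c$ and $i$, no randomised algorithm running in time $O(y^{c-1})$ detects $t(c)$-cliques correctly in all $y$-vertex graphs for all sufficiently large $y$ of type $i$.
\end{itemize}

Let $i\neq j$, and suppose that $\Phi_i$ or \paramdec{Clique} weakly reduces to $\Phi_j$. We claim that there is then a constant $c_1$ such that, for each $t\geq 4$, we can detect $t$-cliques in randomised time $O(y^{c_1})$ for all large $y$ of type $i$, using an approximation oracle for $\Phi_j$ with finitely many parameter values. For \paramdec{Clique} this is immediate. For $\Phi_i$, we first apply Theorem \ref{hardness} with the least power of two $q\geq y^a$; when $y$ is large we have $q\geq b^{3b}$ and $\log y\leq q\leq 2^y$, so $(t,q)$ is open.

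We now dispense with the oracle. Given a query $(G,k,\epsilon)$ with $n^k\leq y$, we count exactly. For any other query we have $y^{1/k}<n=O(y^{c_1})$. As $k$ takes only finitely many values,
$$\log y\leq n^{1/k}\leq n^2\leq 2^y$$
once $y$ is large. Throughout this range the machine is in group $i$, whose states are closed in the definition of $\Phi_j$. So we can answer the query using Theorem \ref{scheme} (the answer being $0$ if $k$ is not of the form $k(t')$). We choose $\delta$ so that the probability of any incorrect answer is at most $1/100$, and restore the error bound $1/3$ by a constant number of repetitions.

For every $t\geq 4$, this gives an algorithm which is correct for all large $y$ of type $i$ and runs in time $O(y^{c_2})$, where $c_2$ does not depend on $t$. Taking $t=t(c_2+1)$ contradicts ($*$). Finally, an FPTRAS for $\Phi_i$ would be a weak reduction to $\Phi_j$ which makes no queries.
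\end{proof}

\section{Conclusions and open problems}

We have shown that the dichotomy for counting induced subgraphs exactly has no counterpart for approximate counting, unless \paramdec{Clique} has a randomised fpt-algorithm. Under a slightly stronger assumption, the approximation problems have infinitely many degrees of difficulty, and no algorithm can tell the easy finite lists of graphs from the hard ones. The underlying reason is that an approximation is sensitive only to the dominant part of a count, and which part dominates at a given size can depend on an arbitrary computation.

Our properties are designed for this purpose, and the results leave room for dichotomies within natural classes. Two candidates are the monotone properties and the properties which depend only on the number of edges, the latter being the class singled out in \cite{evenodd}. It would also be interesting to know whether \paramdec{ISWP}$(\Phi)$, or its multicolour version, is always either in FPT or W[1]-hard. Our method says nothing about this, since it is the \emph{number} of triads which forces the computation to be complete.

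\end{document}
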